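# Multiscale velocity correlations in random cascades: the complete expansion, and what geometry leaves free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-scale velocity correlations are studied in homogeneous, isotropic, incompressible cascades with uncorrelated multipliers. Each correlation is proved to be a convergent series in the ratio of the scales, with explicit exponents. The first correction to the fusion rules involves no new constant, and one of the expected corrections is absent. Geometrical constraints are shown not to determine the sub-leading terms. They do not fix the amplitudes in an uncorrelated cascade, nor the exponents in a cascade with memory.

## 1 Introduction

In fully developed turbulence, energy passes from the integral scale $L$ to much smaller scales through an intermittent cascade. The usual diagnostics are the longitudinal increments $\delta_ru=u(r)-u(0)$ and their moments, $S_p(r)=\langle(\delta_ru)^p\rangle\sim(r/L)^{\zeta(p)}$. These involve one scale at a time. The coupling between scales is measured by

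$$F_{p,q}(r,R)=\langle(\delta_ru)^p(\delta_Ru)^q\rangle,\qquad r<R. \tag{1}$$

For $r\ll R$ the fusion rules [1,2,3] predict

$$F_{p,q}(r,R)\sim\frac{S_p(r)}{S_p(R)}\,S_{p+q}(R). \tag{2}$$

Benzi, Biferale, Ruiz-Chavarria, Ciliberto and Toschi [4], extending [5], compared (2) with experiments, a simulation and a synthetic signal. They concluded that an uncorrelated multiplicative cascade gives the leading term, and that geometrical constraints, called Ward identities, account for all the corrections. The evidence was empirical. Odd moments were left open, and corrections of dynamical origin could not be excluded.

The closest theoretical work is by L'vov and Procaccia [3]. Assuming scale invariance and universality, they listed the powers $(r/R)^{\zeta(k)}$, $k\ge p$, in their Eq. (2.27). They also argued that incompressibility removes the term (2) when $q=1$, a point disputed in [4]. Operator product expansions for turbulence were postulated in [6,7]. Friedrich et al. [8] related (2) to Markov processes in scale, and Warnecke [9] obtained an interpolation in $r/R$ from a closure. Exact multipoint formulas exist for cascade models of the dissipation [10], which involve no increments. We know of no earlier proof of the sub-leading structure of (1) in a cascade.

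Our purpose is to obtain that structure to all orders, with its amplitudes, and to decide how much of it is geometrical. The results are theorems about random cascades. They are not derived from the Navier–Stokes equations, and the dissipative range is not considered.

Section 2 defines the cascades. Section 3 gives the expansion and its consequences for even and odd moments. Section 4 shows what the Ward identities leave undetermined, and Section 5 concludes. The proofs are in Appendices A and B.

## 2 Multiplicative random processes

The ansatz $\delta_ru=W(r/R)\,\delta_Ru$ relates two increments but does not define a field. The dyadic signal [11] used in [4] is a field, but it is one-dimensional and tied to a grid. We keep its multiplicative structure and replace the grid by a Poisson process, in the spirit of [12,13]. A different skewed construction is given in [14].

Set $L=1$. An *eddy* has a centre $y\in\mathbb R^3$, a diameter $\ell\le1$, a scalar profile $\eta$ and a vector profile $g$:

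$$\eta(z)=1+(1-4|z|^2)_+^3P(z),\qquad g(z)=(1-4|z|^2)_+^3Q(z).$$

Here $P$ and $Q$ are polynomials with bounded degree and coefficients, and $\eta$ is bounded below by a positive constant. Any smooth profile compactly supported in the ball can be approximated in $C^2$ in this way.

The eddies form a Poisson process of intensity $dy\,\ell^{-4}d\ell\,\mu(d\eta,dg)$. The measure $\mu$ is finite and invariant under proper rotations, and $\operatorname{curl}g$ is not almost surely zero. Write $\eta_i(x)$ and $g_i(x)$ for the profiles of eddy $i$ at $(x-y_i)/\ell_i$. Each eddy multiplies all the smaller ones:

$$A_\ell(x)=\prod_{\ell_i>\ell}\eta_i(x),\qquad a=\sum_i\ell_i^{1+h}A_{\ell_i}\,g_i,\qquad v=\operatorname{curl}a,\qquad u(x)=v_1(xe_1). \tag{3}$$

The field $v$ is homogeneous, isotropic and incompressible, and multipliers at different scales are independent. The exponential formula for Poisson processes gives

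$$\ell^{kh}\langle A_\ell^k\rangle=\ell^{\zeta(k)},\qquad \zeta(k)=kh-\int\mu\int dz\,(\eta^k-1). \tag{4}$$

Fix a maximal order $N\ge4$. We assume throughout that

- $\zeta(3)=1$ and $0<\zeta(1)<\dots<\zeta(N)$;
- $\zeta(2),\dots,\zeta(N)$ are distinct modulo 1.

Since $\zeta$ is concave, $\zeta(k)-\zeta(k-1)<1$ for $k\le N$. The She–Lévêque exponents [15] satisfy both conditions and can be approximated arbitrarily well by (4).

We also need the cascade as seen from a point that dominates the $k$-th moment. Let $\langle\cdot\rangle_k$ be the average in which the intensity of each eddy is multiplied by $\eta_i(0)^k$. This is Peyrière's change of measure [16].

We address three questions:

- (i) Which powers of $r/R$ occur in (1), and does their series converge?
- (ii) How are the amplitudes related, and which of them vanish?
- (iii) Do the Ward identities determine the sub-leading terms?

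## 3 Analysis of the correlations

Put $n=p+q$ and $\lambda=r/R$. Homogeneity gives the Ward identities of [4],

$$S_n(R-r)=\sum_{k=0}^n(-1)^k\binom nkF_{k,n-k}(r,R). \tag{5}$$

A rotation by $\pi$ exchanging the points $0$ and $R$ gives, more generally,

$$F_{p,q}(r,R)=\sum_{k=0}^p(-1)^k\binom pkF_{k,n-k}(R-r,R). \tag{6}$$

Identity (5) expresses $F_{1,q}$ through the structure functions and the correlations with $p\ge2$. Identity (6) reduces $\lambda>1/2$ to $\lambda<1/2$. It therefore suffices to treat $p\ge2$ and $\lambda\le1/2$.

Two families of amplitudes enter.

- The small-scale amplitude $\Omega_{p,i}$ is the coefficient of $r^{\zeta(p+i)}$ in the expansion of $\langle(\delta_ru)^p(-u(0))^i\rangle$, which exists by Lemma 3 below. We write $C_k=\Omega_{k,0}$, so that $S_k(r)/r^{\zeta(k)}\to C_k$.
- The large-scale amplitude is $B_{k,j}(R)=R^{\zeta(k)-\zeta(k+j)}\langle(\delta_Ru)^j\rangle_k$.

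**Theorem 1.** *Let $p\ge2$, $q\ge1$ and $n\le N$. For $0<R\le1$ and $0<\lambda\le1/2$,*

$$\frac{F_{p,q}(r,R)}{R^{\zeta(n)}}=\sum_{k=p}^{n}\binom q{k-p}\Omega_{p,k-p}\,B_{k,n-k}(R)\,\lambda^{\zeta(k)}+\sum_{k=2}^n\ \sum_{m\ge\max(1,p-k)}\lambda^{\zeta(k)+m}P_{k,m}(\log\lambda;R), \tag{7}$$

*where the $P_{k,m}$ are polynomials of bounded degree. The series converges absolutely, uniformly in $R$. All its coefficients have limits as $R\to0$, and the limiting series is the inertial-range function*

$$f_{p,q}(\lambda)=\lim_{R\to0}R^{-\zeta(n)}F_{p,q}(\lambda R,R).$$

*With $B_{k,j}=\lim_{R\to0}B_{k,j}(R)$, the following hold.*

*(a) $B_{k,0}(R)=1$ and $B_{k,1}(R)=0$.*

*(b) $C_j>0$ and $B_{k,j}>0$ for even $j$.*

*(c) For odd $i$, $\sum_{l=0}^i\binom il(-2)^l\,\Omega_{p+i-l,l}=0$. In particular,*

$$\Omega_{p,1}=\tfrac12C_{p+1},\qquad\Omega_{p,3}=\tfrac32\Omega_{p+1,2}-\tfrac14C_{p+3}.$$

*(d) For every multiplier law there are cascades with the same $\zeta$ and with $C_3<0$.*

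The first sum in (7) contains the powers anticipated in [3,4], and its amplitudes factorize. The factor $\Omega$ does not depend on $q$, while $B$ depends only on $k$ and $n$. The second sum comes from the variation of the large eddies across the distance $r$. It starts no earlier than

$$\theta_p=1+\zeta\big(\max(2,p-1)\big).$$

Below, $\tilde O$ allows for a power of $|\log\lambda|$.

### 3.1 Fusion rules: even moments

The first sum begins as

$$C_pB_{p,q}\lambda^{\zeta(p)}+\frac q2\,C_{p+1}B_{p+1,q-1}\lambda^{\zeta(p+1)}+\binom q2\Omega_{p,2}B_{p+2,q-2}\lambda^{\zeta(p+2)}+\dots \tag{8}$$

For even $p$ and $q$ the first coefficient is positive, so (2) holds.

The second term is exactly $q/2$ times the $\lambda^{\zeta(p+1)}$ term of $f_{p+1,q-1}$. Hence

$$F_{p,q}-\frac q2\,F_{p+1,q-1}$$

has the same leading term as $F_{p,q}$ and no correction of order $\lambda^{\zeta(p+1)}$. The slowest correction can thus be subtracted from data without a fit.

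By (a), the term $k=n-1$ is missing from the first sum for every $p$ and $q$. In the case most studied in [4],

$$f_{2,2}=C_2B_{2,2}\,\lambda^{\zeta(2)}+\Omega_{2,2}\,\lambda^{\zeta(4)}+\tilde O\big(\lambda^{1+\zeta(2)}\big). \tag{9}$$

The term $\lambda^{\zeta(3)}$ inferred there from (5) is absent, even in a skewed cascade. The relative correction is of order $\lambda^{\zeta(4)-\zeta(2)}\approx\lambda^{0.58}$, instead of $\lambda^{\zeta(3)-\zeta(2)}\approx\lambda^{0.30}$. The cancellation comes from incompressibility, which a one-dimensional signal does not impose.

The second sum in (7) cannot be dropped. For $\eta\equiv1$ and $h=1/3$, the cumulant expansion gives

$$f_{2,2}=C_2^2\lambda^{2/3}+\tfrac12C_2^2\big[\lambda^{2/3}+1-(1-\lambda)^{2/3}\big]^2+\text{fourth cumulant}.$$

The explicit part contains $\frac23C_2^2\lambda^{5/3}$. This term is quadratic in $\mu$ and the cumulant is linear, so they can cancel for at most one value of the eddy density.

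### 3.2 Cases where fusion rules fail

For $q=1$, properties (a) and (c) give

$$f_{p,1}=\tfrac12C_{p+1}\lambda^{\zeta(p+1)}+\tilde O(\lambda^{\theta_p}). \tag{10}$$

To leading order, then, $F_{p,1}=\frac12S_{p+1}(r)$, with no dependence on $R$. In these cascades the prediction of [3] is correct, and (10) supplies its coefficient and error term.

For $p=1$, inserting (7) in (5) yields the whole series. For odd $q\ge3$,

$$f_{1,q}=\frac q2\,C_2B_{2,q-1}\lambda^{\zeta(2)}+O(\lambda),$$

with a positive coefficient. This confirms the exponent proposed in [4].

For $q=2$, however, (5) and $\zeta(3)=1$ give

$$f_{1,2}=f_{2,1}=\tfrac12C_3\lambda+\tilde O\big(\lambda^{1+\zeta(2)}\big). \tag{11}$$

There is no term $\lambda^{\zeta(2)}$. The term of that order fitted to the data in [4] therefore cannot be produced by a cascade of the form (3).

### 3.3 Fusion rules: odd moments

For odd $p\ge3$ and even $q$, property (b) shows that (2) holds whenever $C_p\neq0$, and that $F_{p,q}$ has the sign of $S_p$ at small $\lambda$. By (d), this covers $F_{3,q}$ in cascades with negative skewness.

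For $F_{3,1}$, whose behaviour was left undecided in [4], the rule fails. If $C_3\ne0$, then (10) gives

$$\lim_{R\to0}\frac{F_{3,1}(\lambda R,R)\,S_3(R)}{S_3(\lambda R)\,S_4(R)}=\tfrac12\lambda^{\zeta(4)-1}\,(1+o(1))\qquad(\lambda\to0).$$

The compensated correlation decays slowly to zero, with a universal coefficient, and has no plateau.

For odd $q\ge3$, formula (7) still holds. Its leading amplitude contains an odd moment of the weighted cascade, whose sign we do not determine.

## 4 Corrections that geometry does not fix

Identities (5) and (6) hold for every homogeneous isotropic field. The next result shows that they do not determine the first correction to $F_{2,2}$. We write $\asymp$ for two-sided bounds with positive constants.

**Theorem 2.** *Fix a multiplier law satisfying the assumptions of Section 2.*

*(a) There are two cascades (3) with the same $\zeta$, $S_2$, $S_3$, $C_4$ and $B_{2,2}$, but with different $\Omega_{2,2}$.*

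*(b) Let $0<\gamma<\zeta(4)-\zeta(2)$. There is a homogeneous, isotropic, incompressible field with the same $S_2$ as a cascade (3), with $S_4(r)\asymp r^{\zeta(4)}$, and with*

$$\frac{F_{2,2}(r,R)}{R^{\zeta(4)}}-C_2B_{2,2}(R)\,\lambda^{\zeta(2)}\asymp\lambda^{\zeta(2)+\gamma}$$

*for small $\lambda$, uniformly in $R$. Here $C_2$ and $B_{2,2}(R)$ belong to that cascade.*

In (a), two fields have the same inertial-range structure functions up to fourth order and the same leading fusion term, but different first corrections.

In (b), the eddy amplitudes have a memory that decays as a power of the scale ratio. The fusion rule survives, but the approach to it can be arbitrarily slow. The gap between the first two exponents in (9) is therefore a property of uncorrelated cascades, and it can serve as a test for them.

## 5 Conclusions

For the cascades (3), the two-scale correlations of integer order are given at every ratio of scales by the convergent series (7) together with (5) and (6).

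The picture proposed in [4] is confirmed in part. The powers $\lambda^{\zeta(k)}$ are the only ones below $\theta_p$, and symmetry fixes every second small-scale amplitude. But incompressibility removes the power $\lambda^{\zeta(n-1)}$, further powers appear from $\theta_p$ on, and the remaining amplitudes are not in general geometrical. With memory, the exponents change as well.

Real turbulence also has anisotropic sectors with their own exponents [18], which scalar multipliers do not reproduce. They may compete with the corrections in (9)–(11). We have made no comparison with data. The relations (8)–(11) can be tested with a single-probe signal.

## Appendix A: Proof of the expansion

### A.1 Existence

We have $|\nabla^jA_\ell(x)|\le CA_\ell(x)\big(\sum1/\ell_i\big)^j$ for $j\le2$, where the sum runs over the eddies larger than $\ell$ that cover $x$. Under the weight $A_\ell(x)^k$ these eddies remain Poissonian, with bounded mean number per octave. Hence

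$$\|\nabla^jA_\ell(x)\|_k\le C\ell^{-j}\|A_\ell(x)\|_k. \tag{12}$$

By (4) and (12), the octave of size $\ell$ contributes $O(\ell^{\zeta(k)/k})$ to $\|v(x)\|_k$. So the series for $v(x)$ converges in $L^N$.

Under $\langle\cdot\rangle_k$, the same estimate at the origin holds in $L^j$ with exponent $(\zeta(k+j)-\zeta(k))/j>0$. At any other point the sufficiently small eddies are unweighted. All weighted moments of order $j\le N-k$ are thus finite.

### A.2 Moment equations

We derive linear equations in the scale. As in the zero-mode theory of passive scalars [17], their homogeneous solutions carry the anomalous exponents.

Build the field from the eddies smaller than $\ell$ only, and on the axis put

$$X=(U,\alpha)=\big(\ell^{-h}u,\ \ell^{-1-h}(a_2,a_3)\big).$$

As a function of $x/\ell$, the law of $X$ does not depend on $\ell$. One more eddy of size $\ell$ acts by the map

$$T:\quad U\mapsto\eta U+(\nabla\eta\times\alpha)_1+(\operatorname{curl}g)_1,\qquad\alpha\mapsto\eta\alpha+(g_2,g_3),$$

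with the profiles evaluated at $(x/\ell)e_1-z$.

Let $f$ be a monomial of degree $k\le N$ in the values of $X$ at $0,r,R$, with $\nu$ factors of type $\alpha$. Its mean $Y(f)$ obeys

$$-\ell\,\partial_\ell Y(f)=Y(Mf),\qquad Mf=(kh+\nu)f-\int\mu\int dz\,(f\circ T-f). \tag{13}$$

This is a finite linear system. We use the variables

$$s=X(0),\qquad d=X(r)-X(0),\qquad D=X(R)-X(0),$$

and denote their velocity components by $s_u,d_u,D_u$. The *rank* of a monomial is its number of factors from $d$ and $D$.

**Lemma 1.** *While the set of pairs of points closer than $\ell$ stays fixed, $M$ is a polynomial in $r/\ell$ and $R/\ell$. When all the points are closer than $\ell$, write $M=M_0+M_1+\dots$, with $M_i$ homogeneous of degree $i$. Then $M_i$ does not raise the rank and lowers it by at most $i$. The matrix $M_0$ is triangular, with diagonal entries $\zeta(k)+\nu$.*

*Proof.* Each coefficient of the integral in (13) is a sum of integrals of polynomials over intersections of balls. The balls are equal and their centres are collinear, so an intersection is the lens formed by the two extreme balls.

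Slice each half of the lens perpendicular to the axis. The integral over a slice is a polynomial in its squared radius, and that is a polynomial in the axial coordinate. The limits of the remaining integral are affine in the centres. This proves the first claim.

The map $T$ turns $s$ into an affine function of $s$. It turns a difference into a linear combination of differences, plus terms of rank zero whose coefficients are increments of Lipschitz profiles. Lowering the rank by $i$ thus costs $i$ powers of distance over $\ell$.

At coinciding points, the off-diagonal terms either lower the degree or replace a factor $U$ by a factor $\alpha$. The diagonal follows from (4). ∎

With $\tau$ the largest distance divided by $\ell$, the system for $\tau\le1$ reads $\tau Y'=M(\tau)Y$.

**Lemma 2.** *For any initial data at $\tau=1$, the components of rank $b$ of $\tau^{-\zeta(b)}Y$ converge as $\tau\to0$. The convergence is locally uniform in complex $\lambda$.*

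*Proof.* In rank $b$ the smallest eigenvalue of $M_0$ is $\zeta(b)$. It occurs only for $k=b$ and $\nu=0$, where the diagonal block is scalar. So $\tau^{M_0-\zeta(b)}$ is bounded for $\tau\le1$ and converges as $\tau\to0$.

Assume the claim for lower ranks, and let $y$ be the rank $b$ part of $\tau^{-\zeta(b)}Y$. By Lemma 1,

$$\tau y'=(M_0-\zeta(b))y+O(\tau)y+O(\tau^\kappa),\qquad\kappa=\min_{1\le i\le b}\big[i+\zeta(b-i)-\zeta(b)\big]>0.$$

The last term is absent for $b=0$. Duhamel's formula and Gronwall's inequality show that $y$ is bounded. Dominated convergence in Duhamel's formula then shows that it converges. The coefficients are polynomial in $\lambda$, so the estimates are locally uniform. ∎

### A.3 Two points

Keep only the points $0$ and $r$, and let $\tau=r/\ell$. Moments of degree one vanish by isotropy, and we delete them from the system.

We use the theory of regular singular points [19, Ch. 4]. If $M(\tau)$ is a polynomial, every solution of $\tau Y'=M(\tau)Y$ is a finite sum of terms $\tau^z(\log\tau)^l\,\phi(\tau)$. Here $\phi$ is entire and $z$ is congruent modulo 1 to an eigenvalue of $M_0$. The terms of one class modulo 1 form a solution by themselves.

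Thus $Y=\sum_{k=2}^NY^{(k)}$, where $Y^{(k)}$ has exponents in $\zeta(k)+\mathbb Z$. The eigenvalue $0$ belongs to the class $k=3$. For $n\ge3$, moments of degree at most $n$ involve only the classes $k\le n$.

**Lemma 3.** *In rank $b$, the exponents of $Y^{(k)}$ are at least*

$$e_k(b)=\zeta(k)+(b-k)_+,$$

*with the one exception $e_3(0)=0$. For $2\le b\le k$, the term $\tau^{\zeta(k)}$ in rank $b$ has no logarithm. Its coefficient is $(-1)^{k-b}\,\Omega_{b,k-b}\,E_{b,k}$, where*

$$E_{b,k}(f)=\frac{\big\langle\partial_{d_u}^b\partial_{s_u}^{k-b}f\big\rangle_k}{b!\,(k-b)!}.$$

*Proof.* We use induction on $b$. The lowest exponent in rank $b$ is either an eigenvalue of $M_0$ in that rank or is produced by some $M_i$ from rank $b-i$.

Apart from the eigenvalue $0$ in rank zero, eigenvalues of class $k$ occur only for $b\le k$, and they are at least $\zeta(k)$. The produced exponents are at least $e_k(b-i)+i\ge e_k(b)$. This proves the bound.

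For $2\le b\le k$, all terms involving $M_i$ with $i\ge1$ have exponent at least $\zeta(k)+1$. So the coefficient $w(\log\tau)$ of $\tau^{\zeta(k)}$ is a polynomial solution of $w'=(M_0-\zeta(k))w$.

In rank $b$ the eigenvalue $\zeta(k)$ is simple, because it belongs to the single monomial $d_u^bs_u^{k-b}$. Hence $w$ is a constant eigenvector.

To identify it, put $\partial=\partial_{d_u}^b\partial_{s_u}^{k-b}$. At coinciding points, $d_u$ and $s_u$ enter only their own images under $T$, each with the factor $\eta$. So $\partial(f\circ T)=\eta^k(\partial f)\circ T$, and therefore

$$\partial M_0f=\zeta(k)\,\partial f+M^{[k]}\partial f.$$

Here $M^{[k]}$ is the one-point operator (13) with $\mu\,dz$ multiplied by $\eta^k$. The weighted law of $s$ does not depend on $\ell$, so $\langle M^{[k]}\partial f\rangle_k=0$.

Thus $E_{b,k}$ is the eigenvector. Evaluating it on $d_u^bs_u^{k-b}$ gives 1, and the definition of $\Omega$ fixes the constant. ∎

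### A.4 Three points

Cut the cascade at $\ell_0=R-r\ge r$. No smaller eddy covers both $R$ and one of the points $0,r$. At this scale $X(R)$ is therefore independent of $(s,d)$.

Average $(\delta_ru)^p(\delta_Ru)^q$ over $X(R)$ and over the larger eddies. The result is a polynomial $\sum_fc_f\,f(s,d)$, and

$$F_{p,q}(r,R)=\sum_fc_f(\lambda,R)\;Y(f)\big|_{\tau=\lambda/(1-\lambda)}. \tag{14}$$

The coefficients $c_f$ have three properties.

1. **They are analytic for $|\lambda|<1$.** They are obtained by solving (13) from $\ell_0$ to $R$, and then from $R$ to 1. By Lemma 1 the system is polynomial on each interval, and the segment from $R(1-\lambda)$ to $R$ avoids $\ell=0$.

2. **$R^{-\zeta(n)}c_f$ converges as $R\to0$, locally uniformly in $\lambda$.** The observable has rank $n$ and is evaluated at $\tau=R$, so Lemma 2 applies.

3. **If $f$ has rank $b$, then $c_f=0$ for $b>p$ and $c_f=O(\lambda^{p-b})$ for $b\le p$.** The increment $\delta_Ru$ does not involve $d$. In $\delta_ru$, every term without $d$ contains an increment over $r$ of a field built from the larger eddies. That increment is $O(r)$ in $L^n$.

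Insert Lemma 3 in (14). The resulting series converges for $|\lambda|<1$, and property 2 gives the uniformity in $R$ and the limit.

A monomial of rank $b$ contributes exponents of class $k$ that are at least $e_k(b)+p-b$. This is at least $\zeta(k)+(p-k)_+$. If $b<p$, it is also at least $\zeta(k)+1$. Both statements hold in the exceptional case $k=3$, $b=0$, because $p\ge2$.

The exponents are therefore those listed in (7). Moreover, $\lambda^{\zeta(k)}$ arises only for $k\ge p$, from rank $p$ and from $c_f(0,R)$.

At $\lambda=0$ the cut is at $R$. Put $A=A_R(0)$. The coefficient of $d_u$ in $\delta_ru$ is $R^hA$, and the coefficient of $s_u$ in $\delta_Ru$ is $-R^hA$. Applying $E_{p,k}$ gives

$$\sum_fc_f(0,R)E_{p,k}(f)=(-1)^{k-p}\binom q{k-p}R^{kh}\langle A^k\rangle\,\big\langle(\delta_Ru)^{n-k}\big\rangle_k.$$

Indeed, the factor $A^k$ weights the eddies larger than $R$, and $E_{p,k}$ weights the smaller ones that cover the origin.

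By (4) and Lemma 3, this is the first sum in (7). Taking $p=k$ and using property 2 shows that $B_{k,j}(R)$ has a limit.

### A.5 Amplitudes

**(a)** The first identity is the definition. The second is the argument of [3], which becomes exact here.

The weighted cascade is isotropic about the origin. If we discard the eddies below a small cutoff, $\langle v(x)\rangle_k$ is a $C^1$, radial, divergence-free field, and hence zero. Removing the cutoff gives $\langle\delta_Ru\rangle_k=0$.

**(b)** Cut the cascade at $R$. Then

$$\delta_Ru=-R^hA\,(s_u+\beta\cdot s_\alpha+\beta_0),$$

where $(A,\beta,\beta_0)$ is independent of $s=(s_u,s_\alpha)$ under $\langle\cdot\rangle_k$.

A rotation by $\pi$ about $e_1$ reverses $s_\alpha$ and keeps $s_u$. A rotation by $\pi$ about $e_2$ reverses $s_u$. For even $j$, convexity therefore gives

$$\langle(\delta_Ru)^j\rangle_k\ge R^{jh}\langle A^j\rangle_k\langle s_u^j\rangle_k=R^{\zeta(k+j)-\zeta(k)}\langle s_u^j\rangle_k.$$

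Suppose that $s_u$ vanished almost surely. Then $\langle M^{[k]}s_u^2\rangle_k=0$ and $\langle s_\alpha\rangle_k=0$ would force $\int\mu\int dz\,\eta^k(\operatorname{curl}g)_1^2=0$, contrary to our assumption. Hence $B_{k,j}>0$. The case $k=0$ gives $C_j>0$.

**(c)** A rotation by $\pi$ exchanging $0$ and $r$ preserves $\delta_ru$ and reverses $\delta_ru+2u(0)$. So

$$\langle(\delta_ru)^p(\delta_ru+2u(0))^i\rangle=0\qquad\text{for odd }i.$$

Now take the coefficient of $r^{\zeta(p+i)}$.

## Appendix B: Cascades with independent amplitudes

Keep the given multipliers and set $g=0$ on their eddies. Add *carriers*, of unit density, with $\eta=1$ and $g$ equal to $\xi$ times a randomly rotated profile $g_*$. The $\xi_i$ are independent, bounded and centred, with unit variance. This leaves $\zeta$ unchanged, and

$$u=\sum_i\xi_iW_i,\qquad W_i=\big(\operatorname{curl}\,\ell_i^{1+h}A_{\ell_i}g_{*,i}\big)_1.$$

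For a homogeneous polynomial $\Pi$ of degree $k$, Campbell's formula gives

$$\Big\langle\sum_i\Pi(\delta_rW_i,W_i(0))\Big\rangle=r^{\zeta(k)}\int_r^\infty t_{r/\rho}(\rho)\,\frac{d\rho}{\rho^{1+\zeta(k)}},\qquad t_\ell(\rho)=\int dz\,\langle\Pi(\delta_\rho w,w(0))\rangle. \tag{15}$$

Here $w=(\operatorname{curl}\tilde A\,g_*(\cdot-z))_1$, with $g_*$ randomly rotated, and $\tilde A(x)=A_\ell(\ell x)/\|A_\ell\|_k$.

By (12), $\tilde A$ and its first two derivatives are bounded in $L^k$, uniformly in $\ell$. Note that $\zeta(4)<2$. The integrals used below are therefore bounded and continuous in $g_*\in C^2$, uniformly in $r$. We may work with smooth profiles and approximate them by polynomial ones at the end.

### B.1 Proof of Theorem 1(d)

The function $S_3$ equals $\langle\xi^3\rangle$ times (15), with $\Pi=(\delta_\rho w)^3$.

Take non-collinear vectors with $k_1+k_2+k_3=0$ and $|k_1|\ne|k_2|$. Let $w_1=w_2$ be the unit normal to their plane, and let $w_3\neq0$ lie in the plane, perpendicular to $k_3$. Choose a periodic or quasi-periodic field $\psi$ with

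$$\operatorname{curl}\psi=\sum_jw_j\sin(k_j\cdot x).$$

Put $g_*(z)=K^{-1}\chi(z)\psi(Kz)$, where $\chi\ge0$ is a smooth bump.

Then $|t_\ell(\rho/K)|\le C\min(\rho,1)^3$. As $K\to\infty$, the terms containing derivatives of $\tilde A\chi$ vanish. Averaging over the fast phase gives, uniformly in $\ell$,

$$t_\ell(\rho/K)\to-3\int\chi^3\ \Big\langle\prod_j(w_j\cdot e)\sum_j\sin(\rho\,k_j\cdot e)\Big\rangle_e,$$

where $e$ is uniform on the sphere.

For $\sum\kappa_j=0$ we have $\int_0^\infty\rho^{-2}\sum_j\sin(\rho\kappa_j)\,d\rho=-\sum_j\kappa_j\log|\kappa_j|$. We also have

$$\big\langle(w_1\cdot e)^2(w_3\cdot e)(k_j\cdot e)\log|k_j\cdot e|\big\rangle_e=(w_3\cdot k_j)\big(\tfrac1{15}\log|k_j|+c\big),$$

with $c$ independent of $j$.

By dominated convergence, as $r\to0$ and then $K\to\infty$, the integral in (15) divided by $K$ tends to

$$\tfrac15\,(w_3\cdot k_1)\log\frac{|k_1|}{|k_2|}\int\chi^3\neq0.$$

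So $C_3\ne0$ for large $K$ if $\langle\xi^3\rangle\neq0$. Its sign is chosen through that of $\langle\xi^3\rangle$.

### B.2 Proof of Theorem 2(a)

Use two populations of carriers, with profiles $g^{(1)}$ and $g^{(2)}$. Change their fourth moments $\langle\xi^4\rangle$ by $\Delta_1$ and $\Delta_2$, keeping the first three moments fixed. Small changes of either sign are possible when $\langle\xi^4\rangle>1+\langle\xi^3\rangle^2$.

This leaves $S_2$, $S_3$ and $B_{2,2}$ unchanged, since they are at most cubic in $u$. It changes $C_4$ by $\Delta_1I_1+\Delta_2I_2$ and $\Omega_{2,2}$ by $\Delta_1J_1+\Delta_2J_2$.

Here $I$ and $J$ are the limits as $r\to0$ of the integral in (15), for $\Pi=(\delta_\rho w)^4$ and $\Pi=(\delta_\rho w)^2w(0)^2$ respectively. For polynomial profiles these limits exist by Lemma 3, and $I>0$. It suffices to arrange that $J_1/I_1\ne J_2/I_2$.

Take $g^{(1)}(z)=e_3\times z$ near $z=0$. With $\sigma=\zeta(4)/4$ and $\chi$ supported close to the origin, put

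$$g^{(2)}=g^{(1)}+K^{-1-\sigma}\chi(z)\psi(Kz).$$

The increments of $w$ are then bounded in $L^4$ by $C\min(\rho,1)+CK^{-\sigma}\min(K\rho,1)$. So $I_2$ stays bounded as $K\to\infty$.

For $1/K\le\rho\le2/K$, the increment $\delta_\rho w$ is dominated by the oscillating part, of size $K^{-\sigma}$. On the support of $\chi$, the value $w(0)$ is dominated by $\tilde A\operatorname{curl}g^{(1)}$, because $g^{(1)}$ is small there and its curl is not.

Hence $t_\ell(\rho)\ge cK^{-2\sigma}$ on this interval. Since the integrand is non-negative, $J_2\ge cK^{\zeta(4)/2}$. The ratio $J_2/I_2$ is thus unbounded, while $J_1/I_1$ is fixed.

### B.3 Proof of Theorem 2(b)

Take an independent Poisson process $(y',\ell')$ of intensity $dy'\,\ell'^{-4}d\ell'$ on all $\ell'>0$. Define

$$\Theta(y,\ell)^2=c\sum_{\ell'>\ell,\ |y-y'|<\ell'}(\ell/\ell')^\gamma,\qquad\langle\Theta^2\rangle=1.$$

The law of $\Theta(y,\ell)$ does not depend on $(y,\ell)$, and all its moments are finite.

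Replace $\xi_i$ by $\xi_i\Theta_i$, where $\Theta_i=\Theta(y_i,\ell_i)$. The new field is homogeneous, isotropic and incompressible, and it has the same $S_2$.

For $\ell_i\le\ell_j$, Campbell's formula gives

$$0\le\Gamma_{ij}:=\operatorname{Cov}(\Theta_i^2,\Theta_j^2)\le C(\ell_i/\ell_j)^\gamma.$$

A lower bound of the same order holds when $|y_i-y_j|\le10\,\ell_j$.

Averaging over the $\xi_i$ shows that $F_{2,2}$ changes by

$$\Big\langle\sum_{i\ne j}\Gamma_{ij}\big[(\delta_rW_i)^2(\delta_RW_j)^2+2\,\delta_rW_i\,\delta_RW_i\,\delta_rW_j\,\delta_RW_j\big]\Big\rangle+O(r^{\zeta(4)}). \tag{16}$$

The remainder consists of the terms $i=j$.

**Upper bound.** Put $z_1=\zeta(2)+\gamma$ and $z_2=\zeta(4)-z_1$, so that $0<z_1<2$ and $0<z_2<1$.

Consider two octaves $\ell\le\ell'$. Split $A_\ell$ into its independent factors above and below $\ell'$, and use (4), (12) and Hölder's inequality. The contribution of the two octaves to (16) is at most $C\ell^{z_1}\ell'^{z_2}$, times a factor $\min(1,x/\ell_i)$ for each increment $\delta_xW_i$.

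Now sum the geometric series.

- The first product in (16) gives $O(r^{z_1}R^{z_2})$ for $\ell_i\le\ell_j$.
- The same product gives $O(r^{\zeta(4)})$ for $\ell_i>\ell_j$.
- The second product gives $O(r^{\zeta(4)})$.

**Lower bound.** The first product is non-negative. Keep only the carriers $i$ with $r/2<\ell_i<r$ that cover $0$, and the carriers $j$ with $R/4<\ell_j<R/2$ that cover $R$. For these,

$$\delta_rW_i=-W_i(0),\qquad\delta_RW_j=W_j(R),\qquad\Gamma_{ij}\ge c\lambda^\gamma.$$

On averaging over the position and orientation of a carrier, the cross term between $A\operatorname{curl}g_*$ and $\nabla A\times g_*$ vanishes. The contribution is therefore at least

$$c\,\lambda^\gamma(\ell_i\ell_j)^{2h}\big\langle A_{\ell_i}(0)^2A_{\ell_j}(Re_1)^2\big\rangle\ge c'\,\lambda^\gamma\,r^{\zeta(2)}R^{\zeta(4)-\zeta(2)}.$$

The last step is the exponential formula. An eddy of size $\ell>R$ acts on the two points equally, up to an error $O(R/\ell)$ that is summable over octaves. Between the sizes $r$ and $R/4$, only the factor at the origin remains.

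For small $\lambda$ the quantity (16) is thus $\asymp R^{\zeta(4)}\lambda^{\zeta(2)+\gamma}$. This dominates the corrections in (7), since $B_{3,1}(R)=0$ and $\zeta(2)+\gamma<\zeta(4)<\theta_2$.

Finally, at $R=r$ all the changes are non-negative, and they are $O(r^{\zeta(4)})$ by the upper bound. Hence $S_4(r)\asymp r^{\zeta(4)}$.

## References

[1] G. L. Eyink, Phys. Lett. A **172**, 355 (1993).

[2] V. L'vov and I. Procaccia, Phys. Rev. Lett. **76**, 2898 (1996).

[3] V. L'vov and I. Procaccia, Phys. Rev. E **54**, 6268 (1996); chao-dyn/9607006.

[4] R. Benzi, L. Biferale, G. Ruiz-Chavarria, S. Ciliberto and F. Toschi, Phys. Fluids **11**, 2215 (1999); chao-dyn/9811021.

[5] R. Benzi, L. Biferale and F. Toschi, Phys. Rev. Lett. **80**, 3244 (1998).

[6] V. Lebedev and V. L'vov, chao-dyn/9410003.

[7] G. Falkovich and A. Zamolodchikov, J. Phys. A **48**, 18FT02 (2015).

[8] J. Friedrich, G. Margazoglou, L. Biferale and R. Grauer, Phys. Rev. E **98**, 023104 (2018).

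[9] M. Warnecke, arXiv:2603.11595.

[10] J. Schmiegel, J. Cleve, H. C. Eggers, B. R. Pearson and M. Greiner, cond-mat/0311379.

[11] R. Benzi, L. Biferale, A. Crisanti, G. Paladin, M. Vergassola and A. Vulpiani, Physica D **65**, 352 (1993).

[12] J. Barral and B. Mandelbrot, Probab. Theory Relat. Fields **124**, 409 (2002).

[13] J.-F. Muzy, arXiv:1812.02968.

[14] L. Chevillard, C. Garban, R. Rhodes and V. Vargas, arXiv:1712.00332.

[15] Z.-S. She and E. Lévêque, Phys. Rev. Lett. **72**, 336 (1994).

[16] J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976).

[17] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995).

[18] L. Biferale and I. Procaccia, Phys. Rep. **414**, 43 (2005).

[19] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955).
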